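\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{comments}[theorem]{Comments}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\indist}{\longrightarrow_{\mathcal{D}}}

\begin{document}

\title{Stable and infinitely divisible limits\\ for functions of Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the central limit problem for sums $f_n(X_1)+\dots+f_n(X_n)$, where $\{X_j\}$ is a stationary Gaussian sequence and the $f_n$ are arbitrary measurable functions. No moments are assumed. The only requirement on the dependence is that some power of the covariance function $r$ be summable.

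If the corresponding independent sums converge, then, after finitely many Hermite components have been removed, the partial sum process converges along subsequences to a L\'evy process. It has the same L\'evy measure as in the independent case and an explicit Gaussian coefficient, and it is independent of the removed components. Conversely, up to a polynomial, every tight sequence of sums is of this kind. The limit laws are therefore exactly the convolutions of an infinitely divisible law with a limit of polynomial sums.

For a single function we deduce necessary and sufficient conditions for convergence to a non-Gaussian stable law. If $r$ is summable and the function has infinite variance, all limit laws and normalizations coincide with those for independent summands.

Finally, assuming only $r(k)\to0$, we determine when the stable limit theorem of Davis ({\em Ann. Probab.}, 11 (1983), 262--269) extends to exponents $\alpha\in(1,2)$. For Cauchy tails we show that the critical decay of $r$ is $(\log k)^{-3}$.
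\end{abstract}

\noindent{\em MSClassification 2020:} 60F05, 60F17, 60E07, 60G10, 60G15.

\section{Introduction}

This work starts from the paper of El Machkouri, Jakubowski and Voln\'y \cite{EJV20}. Continuing \cite{JKO09}, they asked when heavy-tailed functions of a stationary Markov chain have the same stable limit as independent summands, and gave conditions based on the smoothing action of the transition operator. One of their examples is the Gaussian AR(1) sequence, which they present as a partial answer to a conjecture of Davis \cite[p.~267]{Dav83}. Davis had obtained stable limits with exponent $\alpha<1$ for functions of Gaussian sequences satisfying Berman's condition $r(k)\log k\to0$, and had left the range $\alpha\ge1$ open. A general Gaussian sequence has no Markov structure and may even be determined by its past. Still, it is the basic model of dependence, and one would like to have for it a limit theory as complete as the classical one.

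Parts of such a theory exist. For square integrable functions there are the central limit theorem of Breuer and Major \cite{BrMa83} and the non-central limit theorems of \cite{DoMa79}, \cite{Taq79}. Bardet and Surgailis \cite{BaSu13} extended the former to arrays that converge in $L^2$ after scaling. Its functional form was proved under a moment of order $p>2$ in \cite{NoNu20}. The extra moment was recently removed, under additional assumptions on the sequence in \cite{MPZ26} and in general in \cite{MiZh26}, \cite{BeH26}. For infinite variance the closest work is that of Sly and Heyde \cite{SlHe08}. They treat Gaussian moving averages with regularly varying coefficients and functions with regularly varying tails. The limit is a stable process, a Hermite process, or an independent sum of the two; extensions to some other Gaussian sequences are stated without proof. All these results start from a prescribed class of functions. They do not say which other limits can occur, or what convergence of the sums implies about the function.

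We answer both questions for every Gaussian sequence such that $\sum_k|r(k)|^m<\infty$ for some $m$. The results are stated in Section \ref{SecResults}. Theorem \ref{TheMain} is a functional limit theorem of L\'evy--Khintchine type for arbitrary arrays of functions, and Theorem \ref{TheConv} is its converse. Together they reduce the whole limit theory to two classical objects: independent summands and polynomials of bounded degree. Theorems \ref{TheInf} and \ref{TheStable} draw the consequences for a single function with infinite variance, including a description of the stable domains of attraction. (For Gibbs--Markov maps a characterization of this kind is due to Gou\"ezel \cite{Gou10}.) Theorem \ref{TheDavis} returns to the problem of Davis and does not assume summability. Notation and standard facts are collected in Section \ref{SecPrel}, and the proofs are in Section \ref{SecProofs}.

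Conditioning on the past, which drives both \cite{EJV20} and \cite{SlHe08}, is not available here. Its place is taken by an asymptotic formula for mixed moments of functions of high Hermite rank (Proposition \ref{PropMom}). Upper bounds for such moments go back to Taqqu \cite{Taq77}; see also \cite{BaSu13}. We need exact asymptotics, which also see the jumps. We apply the formula simultaneously to the sequence and to a partially resampled copy of it. This shows that the high-rank part of the sum is noise sensitive in the sense of Benjamini, Kalai and Schramm \cite{BKS99}, and hence independent of polynomials in the limit. The Wiener space lemmas used in this step are in the Appendix. We also borrow from \cite{SlHe08} the observation that rare events have very small low-order Hermite coefficients, and from Berman \cite{Ber64} the idea of comparing Gaussian densities.

Section \ref{SecExamples} contains four examples. The last one shows that under Berman's condition alone a sum of standard Cauchy variables can be asymptotically normal.

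\section{Preliminaries}\label{SecPrel}

\subsection{Gaussian sequences and Hermite expansions}

Let $\{X_j\}_{j\in\Z}$ be a centered stationary Gaussian sequence with $r(k)=\bE X_0X_k$ and $r(0)=1$. Let $\{\xi_j\}$ be independent with the standard normal law $\gamma$. For a measurable function $g:\R\to\R$ we write $\gamma(g)=\int g\,d\gamma$, $\|g\|_p=\|g\|_{L^p(\gamma)}$ and
\[ S_k(g)=\sum_{j=1}^k g(X_j),\qquad S_k'(g)=\sum_{j=1}^k g(\xi_j). \]

Let $H_0,H_1,\dots$ be the {\em orthonormal} Hermite polynomials. For $g\in L^p(\gamma)$, $p>1$, put
\[ c_q(g)=\gamma(gH_q),\qquad \Pi_{<M}\,g=\sum_{0\le q<M}c_q(g)H_q. \]
We say that $g$ has {\em rank at least $M$} if $\Pi_{<M}\,g=0$. If $Y,Y'$ are jointly Gaussian and standard with correlation $\varrho$, and $g\in L^2(\gamma)$, then
\begin{equation}\label{eq:cov}
\Cov\big(g(Y),g(Y')\big)=\sum_{q\ge1}c_q(g)^2\varrho^q .
\end{equation}
In particular, for $q\ge 1$,
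\[ v_n(q):=\bE S_n(H_q)^2=\sum_{i,j=1}^n r(i-j)^q . \]

Our main assumption is that, for some integer $m\ge1$,
\begin{equation}\tag{S$_m$}
K:=\sum_{k\in\Z}|r(k)|^m<\infty .
\end{equation}
It holds whenever $r$ decays at some polynomial rate. Under (S$_m$) we have
\begin{equation}\label{eq:var}
\bE\Big(\sum_{j\in J}g(X_j)\Big)^2\le K|J|\,\|g\|_2^2\quad\text{if $g$ has rank at least $m$.}
\end{equation}
For $q\ge m$ put $v(q)=\sum_k r(k)^q=\lim_n v_n(q)/n\ge0$. Since $|r(k)|<1$ for $k\neq 0$, we have $v(q)\to1$ as $q\to\infty$.

\subsection{Hypercontractivity}

We use Nelson's theorem in the following forms (see \cite[Chapter 5]{Jan97}). For $0<s\le1$,
\begin{equation}\label{eq:hyp1}
\sum_{q\ge0}c_q(g)^2s^q\le\|g\|_{1+s}^2,\qquad\text{hence}\quad \bE|g(Y)g(Y')|\le\|g\|^2_{1+s}\ \text{ if }|\varrho|\le s .
\end{equation}
Let $\cW_d$ be the sum of the Wiener chaoses of orders $0,1,\dots,d$ generated by $\{X_j\}$. It contains $S_n(w)$ for every polynomial $w$ of degree at most $d$. For $V\in\cW_d$ and $p\ge2$,
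\begin{equation}\label{eq:hyp2}
\|V\|_p\le(p-1)^{d/2}\|V\|_2,\qquad \bP\big(|V|\ge\tfrac12\|V\|_2\big)\ge\tfrac12\,9^{-d}.
\end{equation}
The second bound follows from the first by the Paley--Zygmund inequality. Thus a sequence in $\cW_d$ is tight if and only if it is bounded in $L^2$, and it tends to $0$ in probability if and only if it does so in $L^2$.

\subsection{Independent summands}

Put $\tau_h(x)=\max(-h,\min(x,h))$, $\tau=\tau_1$ and $\bar f=\tau\circ f$. Let $\nu$ be a L\'evy measure and $\sigma\ge0$. Consider the following conditions on a sequence $\{f_n\}$ of measurable functions.
\begin{description}
\item[(C1)] $n\gamma(g\circ f_n)\to\int g\,d\nu$ for each bounded continuous $g$ vanishing near $0$.
\item[(C2)] $n\Var \bar f_n(\xi_1)\to\sigma^2+\int\tau^2d\nu$.
\item[(C3)] $\sqrt n\,c_q(\bar f_n)\to a_q\in\R$ for each $q\ge1$.
\end{description}
Suppose that $f_n\to0$ in $\gamma$-probability. By the classical theory (see \cite[Chapter VII]{JaSh03}), $S'_n(f_n)-A_n$ converges in distribution if and only if (C1) and (C2) hold and $n\gamma(\bar f_n)-A_n$ converges. The limit of $S_n'(f_n)-n\gamma(\bar f_n)$ then has the characteristic function
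\begin{equation}\label{eq:LK}
\exp\Big(-\tfrac12\sigma^2\theta^2+\int\big(e^{i\theta x}-1-i\theta\tau(x)\big)\,\nu(dx)\Big).
\end{equation}
Conditions (C1) and (C2) imply that $n\Var\tau_h(f_n(\xi_1))\to\sigma^2+\int\tau_h^2d\nu$ for every $h>0$.

Condition (C3) is only a matter of passing to a subsequence, because (C2) bounds the numbers $\sqrt n\,c_q(\bar f_n)$. More generally, suppose that
\begin{equation}\tag{T}
\sup_n\, n\gamma(\bar f_n^{\,2})<\infty,\qquad\lim_{h\to\infty}\limsup_{n\to\infty}\,n\gamma(|f_n|>h)=0 .
\end{equation}
Then, by Helly's theorem, every subsequence has a further subsequence along which (C1)--(C3) hold.

\section{Results}\label{SecResults}

Theorems \ref{TheMain}, \ref{TheConv} and \ref{TheInf} remain valid, with the same proofs, when $n$ runs through a subsequence.

\begin{theorem}\label{TheMain}
Assume {\rm(S$_m$)} and let $\{f_n\}$ satisfy {\rm(C1)--(C3)}. Put
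\[ p_n=\Pi_{<m}\,\bar f_n,\qquad Z_n(t)=S_{[nt]}(f_n-p_n),\quad t\in[0,1]. \]
Then $\sum_{q\ge1}a_q^2\le\sigma^2$, and $Z_n\indist Z$ in the Skorokhod $J_1$ topology. Here $Z$ is the L\'evy process such that $Z(1)$ has the characteristic function \eqref{eq:LK} with $\sigma^2$ replaced by
\begin{equation}\label{eq:sigma}
\sigma_*^2=\Big(\sigma^2-\sum_{q\ge1}a_q^2\Big)+\sum_{q\ge m}a_q^2\,v(q).
\end{equation}
Moreover, if $V_n\in\cW_{m-1}$ and $V_n\indist V$, then $(Z_n,V_n)\indist(Z,V)$ with $Z$ and $V$ independent.
\end{theorem}

\begin{comments}
\begin{enumerate}
\item The last assertion applies in particular to the removed part $S_n(p_n)$, under any normalization that makes it converge. By the Cram\'er--Wold device it extends to vectors $V_n$.
\item Let $\varphi\in L^2(\gamma)$ have rank at least $m$ and take $f_n=\varphi/\sqrt n$. Then $\nu=0$ and $a_q=c_q(\varphi)$. Also $\|f_n-\bar f_n\|_p^p=o(1/n)$ for $1\le p\le2$, so $p_n$ is negligible by Lemma \ref{LemSmall}. We recover the functional Breuer--Major theorem of \cite{MiZh26}, \cite{BeH26}.
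\item Summability of some power of $r$ is necessary. If $Z_n(1)$ is tight for $f_n=H_{2m}/\sqrt n$, then $v_n(2m)=O(n)$ by \eqref{eq:hyp2}, and this means that $\sum_k r(k)^{2m}<\infty$.
\end{enumerate}
\end{comments}

In the next theorem nothing at all is assumed about the functions. The positivity assumption can always be met by increasing $m$.

\begin{theorem}\label{TheConv}
Assume {\rm(S$_m$)} and $v(q)>0$ for all $q\ge m$.
\begin{description}
\item[(i)] Let $f_n$ be measurable functions and $A_n$ constants. The sequence $S_n(f_n)-A_n$ is tight if and only if there are polynomials $w_n$ of degree less than $m$ such that $g_n=f_n-w_n$ satisfies {\rm(T)} and
\[ \sup_n\,\bE\big(S_n(w_n+\Pi_{<m}\,\bar g_n)-A_n\big)^2<\infty . \]
\item[(ii)] A probability law is a subsequential limit of $S_n(f_n)$ for some $\{f_n\}$ if and only if it equals $\mu_1*\mu_2$, where $\mu_1$ is infinitely divisible and $\mu_2$ is a subsequential limit of $S_n(w_n)$ for some polynomials $w_n$ of degree less than $m$.
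\end{description}
\end{theorem}

Now let $\Psi$ be a single measurable function. For constants $A_n\in\R$ and $B_n>0$ write
\[ T_n=\frac{S_n(\Psi)-A_n}{B_n},\qquad T_n'=\frac{S'_n(\Psi)-A_n}{B_n}. \]

\begin{theorem}\label{TheInf}
Assume {\rm(S$_m$)} and $\gamma(\Psi^2)=\infty$. Put
\[ V_n=\sum_{1\le q<m}c_q\big(\tau(\Psi/B_n)\big)\,S_n(H_q). \]
Then $\{T_n\}$ is tight if and only if $\{T'_n\}$ is tight and $\sup_n\bE V_n^2<\infty$. In this case, locally uniformly in $\theta$,
\begin{equation}\label{eq:fact}
\bE e^{i\theta T_n}-\bE e^{i\theta T'_n}\;\bE e^{i\theta V_n}\longrightarrow0 .
\end{equation}
\end{theorem}

For $m=1$ we have $V_n=0$, which gives the following statement.

\begin{corollary}
Let $\sum_k|r(k)|<\infty$ and $\gamma(\Psi^2)=\infty$. For any law $\mu$ and along any subsequence, $T_n\indist\mu$ if and only if $T_n'\indist\mu$.
\end{corollary}

Under long memory the stable domains of attraction are described as follows.

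\begin{theorem}\label{TheStable}
Assume {\rm(S$_m$)}. Let $\Psi$ be any measurable function and let $\mu$ be a non-degenerate stable law with exponent $\alpha\in(0,2)$. Then $T_n\indist\mu$ if and only if both of the following hold.
\begin{description}
\item[(a)] $T_n'\indist\mu$.
\item[(b)] Either $\alpha\le1$, or $\alpha>1$ and $c_q(\Psi)^2\,v_n(q)=o(B_n^2)$ for $1\le q<m$.
\end{description}
In this case $B_n^{-1}(S_{[nt]}(\Psi)-tA_n)$ converges in the $J_1$ topology to the stable L\'evy process $Z_\mu$ with $Z_\mu(1)\sim\mu$.
\end{theorem}

If only (a) holds and $\alpha>1$, the proof shows that the same functional limit is obtained after subtracting $\sum_{1\le q<m}c_q(\Psi)H_q$ from $\Psi$, and that it is independent of the subtracted part. Together with \cite{DoMa79}, \cite{Taq79}, this gives the three regimes of \cite{SlHe08}.

Without summability we do not have a description of all limits, but we can still treat the stable ones.

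\begin{theorem}\label{TheDavis}
Assume only that $r(k)\to0$. Let $T'_n\indist\mu$, a non-degenerate stable law with exponent $\alpha\in(0,2)$. Then $T_n\indist\mu$ in each of the following cases:
\begin{description}
\item[(i)] $\alpha<1$ and $r(k)\log k\to0$;
\item[(ii)] $\alpha=1$, $\gamma(|\Psi|>t)\sim c/t$ for some $c>0$, and $r(k)(\log k)^3\to0$;
\item[(iii)] $\alpha>1$ and $\Var\big(\sum_{j\le n}X_j\big)+\Var\big(\sum_{j\le n}X_j^2\big)=o(B_n^2)$.
\end{description}
For $\alpha>1$ and given $A_n$, $B_n$, the condition in {\rm(iii)} is also necessary in order that $T_n\indist\mu$ for all $\Psi$ such that $T'_n\indist\mu$.
\end{theorem}

Case (i) is the one considered by Davis and is included for comparison. The exponent $3$ in (ii) cannot be lowered; see Section \ref{SecCauchy}.

\section{Examples}\label{SecExamples}

\subsection{Two Gaussian components}

Assume (S$_m$). Let $\varphi$ be bounded and of rank at least $m$, let $\gamma(x>x_n)=1/n$, and put
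\[ f_n(x)=n^{-1/2}\big(\varphi(x)+\sqrt2\cos nx\big)+\one_{\{x>x_n\}} . \]
Here $\nu=\delta_1$, $\sigma^2=\|\varphi\|_2^2+1$ and $a_q=c_q(\varphi)$. By Theorem \ref{TheMain} and Lemma \ref{LemSmall},
\[ S_n(f_n)\indist\cN\Big(0,\,1+\sum_{q\ge m}c_q(\varphi)^2v(q)\Big)*\mathrm{Poisson}(1). \]
The oscillating term and the indicator behave as if the $X_j$ were independent. Only $\varphi$ feels the dependence. This explains the two terms in \eqref{eq:sigma}.

\subsection{Telescoping sums}

Let $X_j=(\xi_j-\xi_{j-1})/\sqrt2$ and $f_n(x)=x$. Then $S_n(f_n)$ is tight, although $f_n-w_n$ violates (T) for all constants $w_n$. Here (S$_1$) holds, but $v(1)=0$. So the positivity assumption in Theorem \ref{TheConv} cannot be dropped. The theorem applies with $m=2$.

\subsection{Cyclic long memory}

Let $r(k)=(1+|k|)^{-\beta}\cos\omega k$ with $0<\beta<1/2$ and $0<\omega<\pi$. Then $v_n(1)=O(n)$, $v_n(2)\asymp n^{2-2\beta}$, and $v_n(q)\le v_n(2)$ for $q\ge2$. Suppose that $T_n'\indist\mu$ with $\alpha\in(1,2)$ and $B_n=n^{1/\alpha}$, and that $c_2(\Psi)\ne0$. By Theorem \ref{TheStable}, $T_n\indist\mu$ if and only if $\beta>1-1/\alpha$. The first Hermite coefficient plays no role.

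\subsection{Cauchy summands with a normal limit}\label{SecCauchy}

Let $r(k)=(\log(e+|k|))^{-\beta}$ with $1<\beta<3$. This is a covariance function by P\'olya's criterion, and it satisfies Berman's condition. Let $\Phi$ be the normal distribution function and put $\Psi=\tan\big(\pi(\Phi-\frac12)\big)$, so that each $\Psi(X_j)$ is standard Cauchy. We claim that
\[ \frac{\Psi(X_1)+\dots+\Psi(X_n)}{n\,(\log n)^{(3-\beta)/2}}\indist\cN\Big(0,\frac{32}{9\pi^2}\Big). \]

Put $g=n^{-1}\Psi\one_{\{|\Psi|\le n\}}$, so that $\gamma(g)=0$. The sequence $S_n(\Psi/n-g)$ is tight. Indeed, a summand exceeding $h$ in modulus occurs with probability $O(1/h)$, and the remaining summands have total absolute mean $O(\log h)$.

Since $\Psi(x)\Phi'(x)\sim x/\pi$ as $x\to\infty$, and $\Psi$ reaches the level $n$ at a point asymptotic to $\sqrt{2\log n}$, we get $nc_1(g)\sim\frac2{3\pi}(2\log n)^{3/2}$. Also $v_n(1)\sim n^2(\log n)^{-\beta}$. So the Gaussian variable $c_1(g)S_n(H_1)$ has variance asymptotic to $\frac{32}{9\pi^2}(\log n)^{3-\beta}$. By \eqref{eq:cauchy} below, with $d=2$, the rest of $S_n(g)$ has variance $O\big(1+(\log n)^{4-2\beta}\big)$. This is of smaller order, and the claim follows.

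\section{Proofs}\label{SecProofs}

\subsection{Some auxiliary results}

Let $\{\tilde X_j\}$ be an independent copy of $\{X_j\}$ and put $X_j^*=\frac12X_j+\frac{\sqrt3}2\tilde X_j$. We treat $X$ and $X^*$ as one Gaussian family $\{Y_i\}$, indexed by the {\em sites} $i\in\Z\times\{0,1\}$:
\[ Y_{(j,0)}=X_j,\qquad Y_{(j,1)}=X^*_j . \]
Write $R_{ij}=\bE Y_iY_j$, and $S_J(g)=\sum_{i\in J}g(Y_i)$ for a finite set $J$ of sites. Under (S$_m$) we have $\sum_j|R_{ij}|^m\le2K$ for every $i$.

\begin{lemma}\label{LemNond}
Let $r$ tend to $0$. For each $k$ there is $\lambda_k>0$ such that the covariance matrix of the variables at any $k$ or fewer distinct sites has all its eigenvalues in $[\lambda_k,k]$. In particular, there is $\rho\in[\frac12,1)$ such that $|R_{ij}|\le\rho$ for $i\ne j$.
\end{lemma}

\begin{proof}
The upper bound is given by the trace. By Wiener's lemma the spectral measure of $X$ has no atoms, so no nonzero trigonometric polynomial vanishes almost everywhere with respect to it. Hence each matrix $(r(j_a-j_b))_{a,b\le k}$ with $j_1<\dots<j_k$ is positive definite.

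Given a sequence of such tuples, pass to a subsequence along which each gap $j_{a+1}-j_a$ is constant or tends to infinity. The matrices then converge to a block diagonal matrix with positive definite blocks. So their smallest eigenvalues are bounded away from $0$.

Finally, the covariance matrix of $Y$ on $F\times\{0,1\}$ is the Kronecker product of that of $X$ on $F$ with a matrix whose eigenvalues are $\frac12$ and $\frac32$.
\end{proof}

Given sites $j_1,\dots,j_k$, not necessarily distinct, a function $u$ and a set $B\subset\{1,\dots,k\}$, we write $U_B=\prod_{l\in B}u(Y_{j_l})$.

\begin{lemma}\label{LemComp}
Let $r$ tend to $0$ and let $u$ be complex-valued with $\|u\|_{2k}\le C_0$. Let $\cQ$ be a partition of $\{1,\dots,k\}$ such that $|R_{j_aj_b}|\le\delta<1$ whenever $a$ and $b$ lie in different blocks. Then for all $n\ge2$
\[ \Big|\bE\prod_{B\in\cQ}U_B-\prod_{B\in\cQ}\bE U_B\Big|\le\big(n^{C\delta}-1\big)\prod_{B\in\cQ}\bE|U_B|+Cn^{-k-1}, \]
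where $C$ depends only on $r$, $k$ and $C_0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of the distinct variables among the $Y_{j_l}$. Let $\Sigma_0$ be obtained from $\Sigma$ by setting the entries between different blocks to zero. Both matrices have spectrum in $[\lambda_k,k]$, and $\|\Sigma-\Sigma_0\|\le k\delta$. So the logarithm of the ratio of the two Gaussian densities at a point $y$ is at most $C\delta(1+|y|^2)$ in modulus.

On the cube $\max_iy_i^2\le(4k+4)\log n$ this is at most $C\delta\log n$, which gives the first term. The complement of the cube has probability at most $2kn^{-2k-2}$ under either law. By the Cauchy--Schwarz and H\"older inequalities it contributes $O(n^{-k-1})$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{PropMom}
Assume {\rm(S$_m$)} and fix $k\ge2$. There are $M(k)\ge m$ and $\zeta\in(0,\frac13]$, depending only on $r$ and $k$, with the following property. Let the real functions $u_n$ have rank at least $M(k)$ and satisfy
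\begin{equation}\label{eq:adm}
\sup_n\,n\|u_n\|_p^p<\infty\quad\text{for every }p\ge2 .
\end{equation}
Then, uniformly in $J_1,\dots,J_k\subset\{1,\dots,n\}\times\{0,1\}$ and with $N=|J_1\cup\dots\cup J_k|$,
\[ \bE\prod_{l=1}^kS_{J_l}(u_n)=\sum_{\cQ}\prod_{B\in\cQ}\kappa_B+O\big(Nn^{-1-\zeta}\big). \]
The sum runs over the partitions of $\{1,\dots,k\}$ without singletons, and
\[ \kappa_{\{l,l'\}}=\bE S_{J_l}(u_n)S_{J_{l'}}(u_n),\qquad\kappa_B=\Big|\bigcap_{l\in B}J_l\Big|\;\gamma\big(u_n^{|B|}\big)\quad\text{if }|B|\ge3 . \]
All the numbers $\kappa_B$ are $O(N/n)$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:cov} and \eqref{eq:adm}. Write $u=u_n$ and put
\[ \zeta_0=\frac2k\cdot\frac{1-\rho}{1+\rho},\qquad\zeta=\frac13\min\Big(\frac1m,\zeta_0\Big),\qquad\eta=\frac{\zeta}{mk}. \]
Let $M=M(k)\ge m$ be an integer with $\eta M\ge k+1$.

Call two sites $i,j$ {\em linked} if $|R_{ij}|>n^{-\eta}$. Each site is linked to itself, and to at most $2Kn^{\eta m}$ sites in all. Expand the product as a sum over tuples $\bj=(j_1,\dots,j_k)\in J_1\times\dots\times J_k$. The links among $j_1,\dots,j_k$ split $\{1,\dots,k\}$ into connected components. Denote this partition by $\cQ(\bj)$.

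We use two bounds repeatedly. First, once one entry in each component is given, the other entries can be chosen in $O(n^{\eta mk})=O(n^\zeta)$ ways. Second, $\bE|U_B|=O(1/n)$ for $|B|\ge2$, by H\"older's inequality and \eqref{eq:adm}.

{\em Step 1. Tuples with a singleton component.} Let $\{l\}\in\cQ(\bj)$. The orthogonal projection of $Y_{j_l}$ on the span of the other $Y_{j_a}$ has the form $\beta W$, with $W$ standard normal. By Lemma \ref{LemNond}, $\beta=O(n^{-\eta})$. The conditional expectation of $u(Y_{j_l})$ given the other variables is $\sum_{q\ge M}c_q(u)\beta^qH_q(W)$. Its $L^2$ norm is $O(n^{-\eta M})$, and the product of the other factors is bounded in $L^2$. So all such tuples together contribute $O(N^kn^{-k-1})=O(Nn^{-2})$.

{\em Step 2. Factorization.} Fix a partition $\cQ$ without singletons and with $s\ge2$ blocks. Consider the tuples with $\cQ(\bj)=\cQ$. Let $\delta(\bj)\le n^{-\eta}$ be the largest value of $|R_{j_aj_b}|$ with $a,b$ in different blocks. By Lemma \ref{LemComp},
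\[ \bE\prod_BU_B-\prod_B\bE U_B=O\big(\delta(\bj)\,n^{-s}\log n+n^{-k-1}\big). \]
H\"older's inequality gives $\sum_j|R_{ij}|=O(n^{1-1/m})$, where $j$ runs over the $2n$ sites under consideration. Bound $\delta(\bj)$ by the sum of $|R_{j_aj_b}|$ over the pairs $a,b$ in different blocks. For each pair choose first $j_a$ and $j_b$, then one entry in each of the other $s-2$ blocks, and then the remaining entries. This gives
\[ \sum_{\bj}\delta(\bj)=O\big(Nn^{1-1/m}\,n^{s-2}\,n^\zeta\big). \]
So replacing $\bE\prod_BU_B$ by $\prod_B\bE U_B$ costs $O(Nn^{-1-\zeta})$ in total.

{\em Step 3. Removing the constraint between blocks.} Extend the sum of $\prod_B\bE U_B$ to all tuples whose restriction to each $B\in\cQ$ is connected. The added tuples have at most $s-1$ components. There are $O(Nn^{s-2+\zeta})$ of them, and each contributes $O(n^{-s})$. The extended sum factorizes, and we obtain
\[ \bE\prod_{l=1}^kS_{J_l}(u)=\sum_\cQ\prod_{B\in\cQ}\tilde\kappa_B+O\big(Nn^{-1-\zeta}\big), \]
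where $\tilde\kappa_B$ is the sum of $\bE U_B$ over all connected tuples $(j_l)_{l\in B}\in\prod_{l\in B}J_l$.

{\em Step 4. A single block.} It remains to show that $\tilde\kappa_B-\kappa_B=O(Nn^{-1-\zeta})$. If $|B|=2$, the difference comes from unlinked pairs, and it is $O(N^2n^{-\eta M})$ by \eqref{eq:cov}.

Let $b=|B|\ge3$. The constant tuples contribute exactly $\kappa_B$. Any other tuple contains two distinct sites $i\ne j$. By H\"older's inequality, and by \eqref{eq:hyp1} applied to $|u|^{b/2}$,
\[ \bE|U_B|\le\big(\bE|u(Y_i)u(Y_j)|^{b/2}\big)^{2/b}\,\|u\|_b^{b-2}\le\|u\|^2_{b(1+\rho)/2}\,\|u\|_b^{b-2}. \]
Since $b(1+\rho)/2\ge2$, condition \eqref{eq:adm} shows that the right-hand side is
\[ O\Big(n^{-1-\frac2b\cdot\frac{1-\rho}{1+\rho}}\Big)=O\big(n^{-1-\zeta_0}\big). \]
There are $O(Nn^\zeta)$ connected tuples, and $\zeta_0\ge3\zeta$. This completes the proof.
\end{proof}

\begin{lemma}\label{LemSmall}
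Assume {\rm(S$_m$)}. Suppose that $\|e_n\|_p^p=O(1/n)$ for some $p$ with $1<p<2m/(2m-1)$. Then for each $q\ge1$
\[ c_q(e_n)\max_{k\le n}|S_k(H_q)|\longrightarrow0\quad\text{in }L^2 . \]
\end{lemma}

\begin{proof}
Splitting $\{1,\dots,k\}$ into dyadic intervals gives, for any $g\in L^2(\gamma)$,
\begin{equation}\label{eq:dyad}
\Big\|\max_{k\le n}|S_k(g)|\Big\|_2\le\sum_{2^l\le n}\big(n2^{-l}\big)^{1/2}\,\|S_{2^l}(g)\|_2 .
\end{equation}
We have $v_N(q)\le N\sum_{|k|<N}|r(k)|=O(N^{2-1/m})$. So for $g=H_q$ the right-hand side is $O(n^{1-1/(2m)}\log n)$. On the other hand, $c_q(e_n)=O(n^{-1/p})$ by H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{TheMain}}

For each $h>0$ the function $\tau_h(f_n)-\bar f_n$ is bounded and is supported on a set of measure $O(1/n)$. Hence $\sqrt n\,c_q(\tau_h(f_n))\to a_q$ for $q\ge1$. Bessel's inequality gives $\sum_qa_q^2\le\sigma^2+\int\tau_h^2d\nu$. Letting $h\to0$, we get
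\[ \sigma_0^2:=\sigma^2-\sum_{q\ge1}a_q^2\ge0 . \]

{\em Step 1. Reduction to bounded functions.} For $h\ge1$ the functions $\tau_h(f_n)$ satisfy (C1)--(C3) with the same $\sigma$, $a_q$ and $p_n$, and with the L\'evy measure $\nu\circ\tau_h^{-1}$. The corresponding process differs from $Z_n$ with probability at most $n\gamma(|f_n|>h)$. The corresponding limit is obtained from $Z$ by truncating its jumps at $h$. By \cite[Theorem 4.2]{Bill68} we may therefore assume that $|f_n|\le h$.

Now $\nu$ has bounded support, and (C1), (C2) give
\[ n\gamma\big((f_n-\gamma(f_n))^2\big)\to\sigma^2+\int x^2d\nu,\qquad n\gamma\big((f_n-\gamma(f_n))^k\big)\to\int x^kd\nu,\quad k\ge3 . \]
Put $g_n=f_n-\Pi_{<m}f_n$. Then $f_n-p_n=g_n+\Pi_{<m}(f_n-\bar f_n)$. By (C1) and Lemma \ref{LemSmall},
\[ Z_n(t)=S_{[nt]}(g_n)+t\int(x-\tau(x))\,\nu(dx)+o(1) \]
in probability, uniformly in $t$. So it suffices to prove the theorem for $S_{[nt]}(g_n)$, with the limit being the {\em centered} L\'evy process with Gaussian coefficient $\sigma_*^2$ and L\'evy measure $\nu$.

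{\em Step 2. The part of high rank.} Let $M_n\to\infty$ so slowly that $M_n=o(\log n)$ and
\[ \sum_{1\le q<M_n}\big(\sqrt n\,c_q(f_n)-a_q\big)^2\to0 . \]
Put $u_n=f_n-\Pi_{<M_n}f_n$. By \eqref{eq:hyp2}, $\|\Pi_{<M_n}f_n-\gamma(f_n)\|_p\le n^{-1/2+o(1)}$, which is $o(n^{-1/p})$ for $p>2$. Hence $u_n$ satisfies \eqref{eq:adm}, and
\[ n\gamma(u_n^2)\to\sigma_0^2+\int x^2d\nu,\qquad n\gamma(u_n^k)\to\int x^kd\nu,\quad k\ge3 . \]
These limits are the cumulants of $U(1)$, where $U$ is the centered L\'evy process with Gaussian coefficient $\sigma_0^2$ and L\'evy measure $\nu$.

The off-diagonal covariances are negligible. Indeed, by \eqref{eq:cov},
\[ \bE S_J(u_n)S_{J'}(u_n)=|J\cap J'|\,\gamma(u_n^2)+O\big(\rho^{M_n-m}\big),\qquad J,J'\subset\{1,\dots,n\}\times\{0,1\}. \]
For each fixed $k$ we eventually have $M_n\ge M(k)$. Apply Proposition \ref{PropMom} to sets of the form $\{1,\dots,[nt]\}\times\{0\}$ and $\{1,\dots,[nt]\}\times\{1\}$. It shows that all mixed moments of the pair of processes
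\[ \sum_{j\le nt}u_n(X_j),\qquad\sum_{j\le nt}u_n(X^*_j) \]
converge to those of two {\em independent} copies of $U$. Since $U$ has bounded jumps, it has exponential moments. So the finite-dimensional distributions of the pair converge as well.

Fix $t_1,\dots,t_d\in[0,1]$ and $\theta_1,\dots,\theta_d\in\R$. We have just shown that
\[ F_n=\exp\Big(i\sum_l\theta_lS_{[nt_l]}(u_n)\Big) \]
satisfies the assumption of Lemma \ref{LemNoise}.

{\em Step 3. Finite-dimensional distributions.} For $Q\ge m$ put
\[ G_n^Q=n^{-1/2}\sum_l\theta_l\sum_{q=m}^Qa_q\,S_{[nt_l]}(H_q). \]
By the choice of $M_n$, $\sqrt n(g_n-u_n)\to\sum_{q\ge m}a_qH_q$ in $L^2(\gamma)$. So \eqref{eq:var} gives
\[ \lim_{Q\to\infty}\limsup_{n\to\infty}\Big\|\sum_l\theta_lS_{[nt_l]}(g_n-u_n)-G_n^Q\Big\|_2=0 . \]
Moreover,
\[ \bE(G_n^Q)^2\to\sum_{q=m}^Qa_q^2v(q)\sum_{l,l'}\theta_l\theta_{l'}\min(t_l,t_{l'}). \]
The sequence $V_n$ is bounded in $L^2$ by \eqref{eq:hyp2}. Lemma \ref{LemNoise}, applied to $G_n^Q+\theta V_n\in\cW_Q$, and then Lemma \ref{LemMid} give
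\[ \bE F_ne^{i(G_n^Q+\theta V_n)}=\bE F_n\cdot e^{-\bE(G_n^Q)^2/2}\cdot\bE e^{i\theta V_n}+o(1). \]
Let $n\to\infty$ and then $Q\to\infty$. The finite-dimensional distributions of $(S_{[nt]}(g_n),V_n)$ converge to those of $(U+W,V)$. Here $W$ is a Brownian motion with variance parameter $\sum_{q\ge m}a_q^2v(q)$, and $U$, $W$, $V$ are independent. This is the required limit.

{\em Step 4. Tightness.} Write $g_n=u_n'+w_n'$, where $u_n'=f_n-\Pi_{<M(4)}f_n$. Then $u_n'$ satisfies \eqref{eq:adm}. The function $w_n'$ is a polynomial of bounded degree and of rank at least $m$, with $\|w'_n\|_2^2=O(1/n)$.

Let $I,J\subset\{1,\dots,n\}\times\{0\}$ be disjoint and nonempty, and put $x=(|I|+|J|)/n$, so that $1/n\le x\le1$. By \eqref{eq:var} and \eqref{eq:hyp2}, $\bE S_I(w_n')^4=O(x^2)$. By Proposition \ref{PropMom}, $\bE S_I(u_n')^4=O(x)$. The same bounds hold for $J$.

Now apply Proposition \ref{PropMom} to the sets $I,I,J,J$. The term of the one-block partition vanishes, because $I\cap J=\emptyset$. Hence
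\[ \bE S_I(u_n')^2S_J(u'_n)^2=O\big(x^2+xn^{-\zeta}\big)=O\big(x^{1+\zeta}\big). \]
The mixed terms are $O(x^{3/2})$ by the Cauchy--Schwarz inequality. So $\bE S_I(g_n)^2S_J(g_n)^2=O(x^{1+\zeta})$, and for $t_1\le t\le t_2$
\[ \bE\big(S_{[nt]}(g_n)-S_{[nt_1]}(g_n)\big)^2\big(S_{[nt_2]}(g_n)-S_{[nt]}(g_n)\big)^2\le C(t_2-t_1)^{1+\zeta}. \]
(The left-hand side is zero if $t_2-t_1<1/n$.) By \cite[Theorem 15.6]{Bill68}, this bound and Step 3 give convergence in the $J_1$ topology. The pair formed with $V_n$ is then tight, and Step 3 identifies its limit. \qed

\subsection{Proof of Theorem \ref{TheConv}}

In this proof ``polynomial'' means a polynomial of degree less than $m$. Suppose first that $g_n=f_n-w_n$ satisfies (T). Then
\begin{equation}\label{eq:split}
S_n(f_n)-A_n=S_n\big(g_n-\Pi_{<m}\,\bar g_n\big)+\big(S_n(w_n+\Pi_{<m}\,\bar g_n)-A_n\big).
\end{equation}
The first term is tight by Theorem \ref{TheMain}. The second belongs to $\cW_{m-1}$, so it is tight if and only if it is bounded in $L^2$. To prove (i) it therefore remains to find such $w_n$ when $S_n(f_n)-A_n$ is tight.

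For $\lambda>0$ put
\[ \Delta_n(\lambda)=\inf_w\ n\int\tau^2\Big(\frac{f_n-w}\lambda\Big)\,d\gamma, \]
the infimum being over all polynomials. For $\lambda\le\lambda'$ we have
\[ \Delta_n(\lambda')\le\Delta_n(\lambda)\le(\lambda'/\lambda)^2\Delta_n(\lambda'). \]
So $\Delta_n$ is continuous. Also $\Delta_n(\lambda)\to0$ as $\lambda\to\infty$ for fixed $n$. We claim that
\begin{equation}\label{eq:claim}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\Delta_n(\lambda)=0 .
\end{equation}

{\em Step 1. Rescaling.} Suppose that \eqref{eq:claim} fails. Then there are $\varepsilon$ with $0<\varepsilon\le\frac18\,9^{-(m-1)}$, a subsequence, and $\lambda_n\to\infty$ such that $\Delta_n(\lambda_n)=\varepsilon$. Choose polynomials $w_n$ such that $g_n=(f_n-w_n)/\lambda_n$ satisfies $n\gamma(\bar g_n^2)\le2\varepsilon$. Since $\lambda_n\to\infty$,
\begin{equation}\label{eq:zero}
S_n(g_n)+W_n\to0\ \text{ in probability, where }\ W_n=\frac{S_n(w_n)-A_n}{\lambda_n}\in\cW_{m-1}.
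\end{equation}

Passing to a further subsequence, we may assume that $n\gamma(|g_n|>h)$ converges for each integer $h\ge1$. Let $\beta$ be the limit of these limits as $h\to\infty$. If $h_n\ge1$ tends to infinity slowly enough, then $n\gamma(|g_n|>h_n)\to\beta$, and $g_n'=g_n\one_{\{|g_n|\le h_n\}}$ satisfies (T). We may assume that $g_n'$ satisfies (C1)--(C3). Let $p_n$, $Z_n$, $Z$ be associated with $g_n'$ as in Theorem \ref{TheMain}, and put
\[ V_n=S_n(p_n)+W_n\in\cW_{m-1},\qquad N_n=S_n\big(\one_{\{|g_n|>h_n\}}\big). \]

{\em Step 2. No jumps escape to infinity.} The event $\{N_n=0\}$ has probability at least $1-2\varepsilon$, and on it $S_n(g_n)+W_n=Z_n(1)+V_n$. The sequence $Z_n(1)$ is tight, and by \eqref{eq:hyp2}
\[ \bP\big(|V_n|\ge\tfrac12\|V_n\|_2\big)\ge4\varepsilon . \]
So \eqref{eq:zero} forces $V_n$ to be bounded in $L^2$.

On the event $\{N_n=1\}$ we have $|S_n(g_n)+W_n|\ge h_n-|Z_n(1)+V_n|$. Hence $\bP(N_n=1)\to0$. But Theorem \ref{TheMain} and Lemma \ref{LemSmall}, applied to the indicators, show that $N_n$ converges to the Poisson law with mean $\beta$. Thus $\beta=0$.

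{\em Step 3. The contradiction.} We now have $Z_n(1)+V_n\to0$ in probability. Along a further subsequence $V_n\indist V$. By Theorem \ref{TheMain}, $Z(1)+V=0$ with independent terms. So $Z(1)$ is constant, that is, $\nu=0$ and $\sigma_*=0$.

Since $v(q)>0$ for $q\ge m$, formula \eqref{eq:sigma} gives $\sigma^2=\sum_{1\le q<m}a_q^2$. This says that $n\|\tau(g_n')-p_n\|_2^2\to0$. Also $n\gamma\big(g_n\ne\tau(g_n')\big)\to0$, because $\beta=0$ and $\nu=0$. Therefore
\[ \varepsilon=\Delta_n(\lambda_n)\le n\int\tau^2(g_n-p_n)\,d\gamma\to0 . \]
This contradiction proves \eqref{eq:claim}.

{\em Step 4. Condition {\rm(T)}.} By \eqref{eq:claim}, the sequence $\Delta_n(1)$ is bounded. Choose $w_n$ attaining the infimum in $\Delta_n(1)$ up to $1/n$. Then $f_n-w_n$ satisfies the first part of (T).

For $\lambda\ge1$ choose $w_n^\lambda$ attaining the infimum in $\Delta_n(\lambda)$ up to $1/n$, and put $d_n=(w_n-w_n^\lambda)/\lambda$. Then $n\int\tau^2(d_n)\,d\gamma$ is bounded. By \eqref{eq:hyp2}, $\|d_n\|_2=O(n^{-1/2})$, and so $n\gamma(|d_n|>1)\le n\|d_n\|_4^4\to0$. Hence
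\[ \limsup_n\,n\gamma\big(|f_n-w_n|>2\lambda\big)\le\limsup_n\Delta_n(\lambda). \]
With \eqref{eq:claim}, this gives the second part of (T) and proves (i).

In (ii), necessity follows from (i), \eqref{eq:split} and Theorem \ref{TheMain}. For sufficiency choose $g_n$ such that $S_n'(g_n)$ has the law $\mu_1$. Composing $g_n$ with a high iterate of a mixing transformation of $(\R,\gamma)$ does not change this law. So we may assume that $|c_q(\bar g_n)|\le n^{-2}$ for $1\le q\le n$. Then all the $a_q$ vanish, and $S_n(p_n)-n\gamma(\bar g_n)\to0$ in $L^2$. By Theorem \ref{TheMain}, $S_n(g_n+w_n)\indist\mu_1*\mu_2$ along the given subsequence. \qed

\subsection{Proof of Theorem \ref{TheInf}}

Put $f_n=\Psi/B_n$. We first prove the following.
\begin{equation}\label{eq:nonpol}
\parbox{0.85\textwidth}{If $\Psi$ is not a.e.\ equal to a polynomial, and $\{T_n\}$ or $\{T_n'\}$ is tight, then $\sqrt n/B_n$ is bounded and $\{f_n\}$ satisfies (T).}
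\end{equation}
Apply Theorem \ref{TheConv}, with a larger $m$ if necessary, to $\{X_j\}$ or to $\{\xi_j\}$. It gives polynomials $w_n$ of bounded degree such that $g_n=f_n-w_n$ satisfies (T). In particular,
\[ \sqrt n\,g_n=(\sqrt n/B_n)\Psi-\sqrt n\,w_n \]
is bounded in $\gamma$-probability. These functions lie in a fixed finite-dimensional space, with a basis consisting of $\Psi$ and finitely many $H_q$. So their coordinates are bounded. Thus $\sqrt n/B_n$ and $\sqrt n\|w_n\|_2$ are bounded. By \eqref{eq:hyp2}, $w_n$ satisfies (T), and hence so does $f_n=g_n+w_n$. This proves \eqref{eq:nonpol}.

Now let $\gamma(\Psi^2)=\infty$, and suppose that $\{T_n\}$ or $\{T'_n\}$ is tight. By (T), $\sqrt n\bar f_n$ is bounded in $L^2(\gamma)$. If $\sqrt n/B_n\to\beta>0$ along a subsequence, then $\sqrt n\bar f_n\to\beta\Psi$ pointwise, which contradicts Fatou's lemma. So $\sqrt n/B_n\to0$. Then $\sqrt n\bar f_n\to0$ pointwise, and hence weakly in $L^2(\gamma)$. This is (C3) with all $a_q=0$.

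Consider a subsequence along which (C1) and (C2) hold. We have $\sigma_*=\sigma$, and
\[ T_n=Z_n(1)+V_n+b_n,\qquad T_n'=\big(S_n'(f_n)-n\gamma(\bar f_n)\big)+b_n,\qquad b_n=n\gamma(\bar f_n)-A_n/B_n . \]
The first terms in these two decompositions have the same limit law. So $T_n'$ is tight if and only if $b_n$ is bounded. Likewise, $T_n$ is tight if and only if $\bE(V_n+b_n)^2=\bE V_n^2+b_n^2$ is bounded. In the latter case, the independence statement of Theorem \ref{TheMain} gives \eqref{eq:fact} along every further subsequence on which $b_n$ converges and $V_n$ converges in law. Hence \eqref{eq:fact} holds. It is locally uniform because all three sequences are tight. \qed

\subsection{Proof of Theorem \ref{TheStable}}

Put $f_n=\Psi/B_n$ and suppose that (a) holds. Then $B_n$ is regularly varying with index $1/\alpha$. Conditions (C1)--(C3) hold with $\sigma=0$ and $a_q=0$, and $n\gamma(\bar f_n)-A_n/B_n$ converges. Karamata's theorem \cite[Theorem 1.5.11]{BGT87} gives
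\[ \|\bar f_n\|_p^p=O(1/n)\ \text{ if }\alpha\le1<p,\qquad\|f_n-\bar f_n\|_p^p=O(1/n)\ \text{ if }1<p<\alpha . \]
Put $w=0$ if $\alpha\le1$, and $w=\sum_{1\le q<m}c_q(\Psi)H_q$ if $\alpha>1$. By Lemma \ref{LemSmall},
\begin{equation}\label{eq:w}
\max_{k\le n}\big|S_k\big(p_n-\gamma(\bar f_n)\big)-S_k(w)/B_n\big|\to0\quad\text{in }L^2 .
\end{equation}
So Theorem \ref{TheMain} shows that
\[ B_n^{-1}\big(S_{[nt]}(\Psi-w)-tA_n\big)\indist Z_\mu , \]
with asymptotic independence from $\cW_{m-1}$.

Condition (b) means that $\|S_n(w)\|_2=o(B_n)$. Since $B_n/\sqrt n$ is regularly varying with a positive index, \eqref{eq:dyad} then gives $\|\max_{k\le n}|S_k(w)|\,\|_2=o(B_n)$. This proves sufficiency and the functional statement.

Conversely, suppose that $T_n\indist\mu$. We first check that $\gamma(\Psi^2)=\infty$. If $\Psi$ is a polynomial, then $T_n$ is bounded in $L^2$ by \eqref{eq:hyp2}. If $\Psi\in L^2(\gamma)$ is not a polynomial, then $S_n(\Psi-\Pi_{<m}\Psi)/B_n$ is bounded in $L^2$ by \eqref{eq:nonpol} and \eqref{eq:var}. The rest of $T_n$ is then a tight sequence in $\cW_{m-1}$, so it is bounded in $L^2$ too. In either case $\mu$ would have finite variance, which is false.

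So Theorem \ref{TheInf} applies, and $B_n\to\infty$. Since $(S_{n+1}(\Psi)-A_n)/B_n\indist\mu$ as well, the convergence of types theorem gives $B_{n+1}/B_n\to1$. Write
\[ \chi(t)=-\log\big|\bE e^{it\Psi(\xi_1)}\big|,\qquad|\hat\mu(\theta)|=e^{-c|\theta|^\alpha},\quad c>0. \]
The variables $V_n$ of Theorem \ref{TheInf} are centered and bounded in $L^2$, so $|\bE e^{i\theta V_n}|\ge1-C\theta^2$. By \eqref{eq:fact}, there are $\theta_0>0$ and $C'$ such that
\begin{equation}\label{eq:chi}
\big|n\chi(\theta/B_n)-c\theta^\alpha\big|\le C'\theta^2+o(1)\quad\text{uniformly in }0<\theta\le\theta_0 .
\end{equation}

Fix $\lambda>0$ and a small $\theta>0$. As $t\downarrow0$ we can choose $n=n(t)\to\infty$ so that $tB_n\to\theta$. By \eqref{eq:chi}, all limit points of $\chi(\lambda t)/\chi(t)$ are of the form $\lambda^\alpha(1+O(\theta^{2-\alpha}))$. Since $\theta$ is arbitrarily small, $\chi$ is regularly varying at $0$ with index $\alpha$.

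It follows that $n\chi(1/B_n)\sim\theta^{-\alpha}n\chi(\theta/B_n)$ for every $\theta>0$. Using \eqref{eq:chi} and letting $\theta\to0$, we find $n\chi(1/B_n)\to c$. Hence $|\bE e^{i\theta T_n'}|\to|\hat\mu(\theta)|$ for all $\theta$. By \eqref{eq:fact}, $|\bE e^{i\theta V_n}|\to1$ for all $\theta$. As $V_n$ is centered and bounded in $L^4$, this gives $\bE V_n^2\to0$. Now \eqref{eq:fact} yields (a), and then \eqref{eq:w} yields (b). \qed

\subsection{Proof of Theorem \ref{TheDavis}}

The variance condition in (iii) reads $v_n(1)+v_n(2)=o(B_n^2)$. In all three cases we have, for all $C,\eta>0$,
\begin{equation}\label{eq:ber}
\frac1n\sum_{n^\eta<j\le n}\big(n^{C|r(j)|}-1\big)\to0 .
\end{equation}
This is clear under Berman's condition. In case (iii) we have $n\sum_{j\le n}r(j)^2\le v_{2n}(2)\le n^{2/\alpha+o(1)}$, so that $n^{-1}\sum_{j\le n}|r(j)|\le n^{1/\alpha-1+o(1)}$. Since $r$ tends to $0$, the $j$-th term in \eqref{eq:ber} is at most $|r(j)|\,n^{o(1)}$, and \eqref{eq:ber} follows.

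Put $f_n=\Psi/B_n$, fix $\varepsilon\in(0,1]$, and let $g=f_n\one_{\{|f_n|\le\varepsilon\}}$.

{\em Step 1. Large summands.} We show that
\begin{equation}\label{eq:large}
\bE e^{i\theta S_n(f_n-g)}-\bE e^{i\theta S'_n(f_n-g)}\to0 .
\end{equation}
Put $u=e^{i\theta(f_n-g)}-1$. Then $|1+u|=1$ and $\gamma(u\ne0)=O(1/n)$. Let $e_k(u)$ be the $k$-th elementary symmetric polynomial in $u(X_1),\dots,u(X_n)$. We have
\[ \prod_{j\le n}\big(1+u(X_j)\big)-\sum_{l<k}e_l(u)=\sum_{j_1<\dots<j_k}u(X_{j_1})\cdots u(X_{j_k})\prod_{j_k<j\le n}\big(1+u(X_j)\big), \]
and the right-hand side is at most $e_k(|u|)$ in modulus. So it suffices to prove that $k!\,\bE e_k(u)-(n\gamma(u))^k\to0$ for each $k$, and the same with $|u|$ in place of $u$. The argument is identical in the two cases.

Let $\eta k<(1-\rho)/(1+\rho)$. Split a tuple of $k$ distinct indices into components by joining indices at distance at most $n^\eta$. Apply Lemma \ref{LemComp}, in which now $\delta=o(1)$. For a singleton, $\bE|U_B|=O(1/n)$. For a larger component, $\bE|U_B|=O(n^{-2/(1+\rho)})$ by \eqref{eq:hyp1}.

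There are $O(n^{s+\eta k})$ tuples with $s<k$ components. Each contributes at most
\[ n^{-s-(1-\rho)/(1+\rho)+o(1)}+O(n^{-k-1}), \]
so their total tends to $0$. The remaining tuples number $n^k(1+o(1))$. Each contributes $\gamma(u)^k$ plus an error, and the sum of these errors tends to $0$ by Lemma \ref{LemComp} and \eqref{eq:ber}. This proves \eqref{eq:large}.

{\em Step 2. Small summands.} In view of \eqref{eq:large}, the convergence $T_n\indist\mu$ will follow from
\begin{equation}\label{eq:small}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\bE\big|S_n(g)-n\gamma(g)\big|=0
\end{equation}
and the same relation for $S_n'$, which is a special case. By Karamata's theorem, $\limsup_nn\|g\|_2^2\le C\varepsilon^{2-\alpha}$. In case (i) we also have $\limsup_nn\|g\|_1\le C\varepsilon^{1-\alpha}$, which gives \eqref{eq:small}.

In case (iii) take $0<s<\alpha-1$, and $k_0$ such that $|r(k)|\le s$ for $k>k_0$. Treat separately the first Hermite component, the lags $|k|\le k_0$ and the other lags. By \eqref{eq:cov} and \eqref{eq:hyp1},
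\[ \Var S_n(g)\le s^{-1}\|g\|^2_{1+s}\,v_n(1)+(2k_0+1)\,n\|g\|_2^2+s^{-2}\|g\|_{1+s}^2\,v_n(2). \]
Since $\|g\|_{1+s}\le\|\Psi\|_{1+s}/B_n$, we obtain \eqref{eq:small}.

In case (ii) assume for the moment only Berman's condition. Let $0<\eta<(1-\rho)/(1+\rho)$, and put $s=1/\log n$ and $r_n^*=\sup_{k>n^\eta}|r(k)|$. For large $n$ we have $r^*_n\le s$. Moreover,
\[ \|g\|^2_{1+\rho}=O\big(n^{-2/(1+\rho)}\big),\qquad\|g\|_{1+s}\le\|g\|_1^{1/(1+s)}=O\big(n^{-1}\log n\big). \]
Let $d\in\{1,2\}$. By \eqref{eq:hyp1}, the sum $\sum_{q\ge d}c_q(g)^2|r(k)|^q$ is at most $\|g\|^2_{1+\rho}$ for $0<|k|\le n^\eta$, and at most $(r_n^*/s)^d\|g\|_{1+s}^2$ for $|k|>n^\eta$. Therefore
\begin{equation}\label{eq:cauchy}
\Var S_n(g-\Pi_{<d}\,g)\le n\|g\|_2^2+o(1)+C\,(r_n^*\log n)^d(\log n)^2 .
\end{equation}
If $r(k)(\log k)^3\to0$, the case $d=1$ gives \eqref{eq:small}.

{\em Step 3. Necessity for $\alpha>1$.} Let $q\in\{1,2\}$ and $t>0$. Since $\sqrt n/B_n\to0$, the function $\Psi+tH_q$ has the same independent limit as $\Psi$. So by assumption both $T_n$ and $T_n+tS_n(H_q)/B_n$ converge to $\mu$. Hence for $x>0$
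\[ \limsup_n\,\bP\big(|S_n(H_q)|/B_n>2x/t\big)\le2\mu\big(\{y:|y|\ge x\}\big). \]
Taking $t=x^2$ and letting $x\to\infty$, we see that $S_n(H_q)/B_n\to0$ in probability. By \eqref{eq:hyp2}, $v_n(q)=o(B_n^2)$. \qed

\section*{Appendix: Complements on asymptotic independence}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We work in the Gaussian space generated by $\{X_j\}$ and use the standard Malliavin calculus; see \cite[Chapter 2]{NoPe12}. We write $P_q$ for the projection on the $q$-th chaos, $I_q$ for multiple integrals, $D$ for the derivative and $L$ for the Ornstein--Uhlenbeck generator. The first lemma is a Gaussian form of the principle from \cite{BKS99} that noise sensitive and noise stable variables are asymptotically uncorrelated.

\begin{lemma}\label{LemNoise}
Let $F_n=F_n(X)$ be complex-valued functionals with $|F_n|\le1$, and suppose that
\[ \bE F_n(X)\overline{F_n(X^*)}-|\bE F_n|^2\to0 . \]
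If $V_n\in\cW_d$ is bounded in $L^2$, then $\bE F_ne^{iV_n}-\bE F_n\,\bE e^{iV_n}\to0$.
\end{lemma}

\begin{proof}
By Mehler's formula the expression in the assumption equals $\sum_{q\ge1}2^{-q}\|P_qF_n\|_2^2$. So $\|P_qF_n\|_2\to0$ for each $q\ge1$. On the other hand,
\[ \sum_{q\ge1}q\,\|P_qe^{iV_n}\|_2^2=\bE\|De^{iV_n}\|^2=\bE\|DV_n\|^2\le d\,\bE V_n^2\le C . \]
Hence for each $Q$ the expression in the conclusion is at most $\sum_{1\le q\le Q}\|P_qF_n\|_2+\sqrt{C/Q}$ in modulus. Let $n\to\infty$ and then $Q\to\infty$.
\end{proof}

The second lemma belongs to the circle of ideas around the fourth moment theorem \cite{NuPe05} and the independence criterion of Nourdin and Rosi\'nski \cite{NoRo14}. We include a proof of the form that we need.

\begin{lemma}\label{LemMid}
Assume {\rm(S$_m$)} and let
\[ G_n=n^{-1/2}\sum_{q=m}^Q\sum_{j=1}^nb_{n,q,j}H_q(X_j) \]
with uniformly bounded real coefficients. If $V_n\in\cW_{m-1}$ is bounded in $L^2$, then
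\[ \bE e^{i(G_n+V_n)}-e^{-\bE G_n^2/2}\,\bE e^{iV_n}\to0 . \]
\end{lemma}

\begin{proof}
Write $G_n=\sum_qI_q(g_{n,q})$. The kernels are bounded in norm by (S$_m$). We first show that
\begin{equation}\label{eq:contr}
\|g_{n,q}\otimes_sg_{n,q}\|\to0,\qquad1\le s<q .
\end{equation}
Let $\mathsf R_t$ be the matrix $(|r(i-j)|^t)_{i,j\le n}$. A direct computation gives
\[ \|g_{n,q}\otimes_sg_{n,q}\|^2\le Cn^{-2}\operatorname{tr}\big(\mathsf R_s\mathsf R_{q-s}\mathsf R_s\mathsf R_{q-s}\big). \]
This bound is symmetric in $s$ and $q-s$, so we may assume that $s\ge q/2$. Since $\sum_k|r(k)|^q<\infty$, H\"older's inequality shows that $\sum_{|k|<n}|r(k)|^t$ is $O(n^{1-t/q})$ for $t\le q$. For $t<q$ it is $o(n^{1-t/q})$, as one sees by first discarding finitely many terms. So the trace is at most
\[ \|\mathsf R_s\|_{\rm op}^2\,\|\mathsf R_{q-s}\|_{\rm HS}^2=o\big(n^{2-2s/q}\big)\,O\big(n^{2s/q}\big)=o(n^2), \]
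which proves \eqref{eq:contr}.

Let $f$ be a symmetric kernel of order $p\le q$, and let $1\le s\le p$ with $s<q$. Then
\[ \|f\otimes_sg_{n,q}\|^2=\big\langle f\otimes_{p-s}f,\ g_{n,q}\otimes_{q-s}g_{n,q}\big\rangle\le\|f\|^2\,\|g_{n,q}\otimes_{q-s}g_{n,q}\| . \]
Put $\Gamma(F)=\langle DF,-DL^{-1}G_n\rangle$. By the product formula, $\Gamma(G_n)-\bE G_n^2$ and $\Gamma(V_n)$ are linear combinations, with fixed coefficients, of multiple integrals of symmetrizations of such contractions. Here $f$ is a kernel of $G_n$ or of $V_n$. So both variables tend to $0$ in $L^2$.

Finally let $\psi_n(x)=\bE e^{i(xG_n+V_n)}$. Integration by parts gives, uniformly in $x\in[0,1]$,
\[ \psi_n'(x)=-\bE\big(x\Gamma(G_n)+\Gamma(V_n)\big)e^{i(xG_n+V_n)}=-x\,\bE G_n^2\,\psi_n(x)+o(1). \]
Hence $\psi_n(1)=e^{-\bE G_n^2/2}\psi_n(0)+o(1)$.
\end{proof}

\end{document}
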